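\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\hC}{\mathrm{h}\mathbf{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\FML}{\ensuremath{\mathcal{H}'}}
\newcommand{\synId}{\mathsf{Id}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\hfib}{\mathsf{hfib}}
\newcommand{\isContr}{\mathsf{isContr}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\Id}[3][]{(#2 \leadsto_{#1} #3)}
\newcommand{\tup}[1]{\langle #1 \rangle}
\newenvironment{internal}{\sffamily}{}

\begin{document}

\title[Fibration categories without path algebra]
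{Fibration categories in type theory,\\ without path algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Avigad, Kapulkin, and
Lumsdaine that every categorical model of Martin-L\"of type theory is a
fibration category. Its central step is a single transport of a reflexivity
path. The proof uses no groupoid laws, no adjoint equivalences, and no
computation rule for identity types.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Identity types behave like path spaces. Avigad, Kapulkin, and Lumsdaine made
this precise by showing that every categorical model of Martin-L\"of type
theory is a fibration category in the sense of Brown \cite{brown}. The
fibrations are the dependent projections, and the weak equivalences are the
maps with contractible homotopy fibers \cite[Thm.~3.2.5]{akl}. Versions of
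this theorem have also been proved by Shulman \cite[Thm.~3.13]{shulman}, by
Joyal \cite[\S3.5]{joyal}, and, with a propositional computation rule, by
van den Berg \cite{vdb}.

The difficulty is that two of the axioms call for different descriptions of
the weak equivalences. The 2-out-of-6 property is clear for maps with homotopy
inverses, while stability under pullback is clear for fibrations with
contractible fibers. One has to pass between the two. The usual way is to
correct a given homotopy and then to verify, by a calculation with paths, that
the correction has worked. In \cite{akl}, this is done inside a library theorem
on quasi-inverses.

Here we show that no correction is needed. Suppose that a family $B(x)$ has a
section $c$. The statement ``$b$ is joined to $c(x)$ by a path in $B(x)$'' is a
property of the point $(x,b)$ of the \emph{total space}. It holds on the
section, so it holds at every point joined to the section by a path of any
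kind. This one observation gives both the comparison of the two descriptions
and the stability of acyclic fibrations. We prove the theorem as stated in
\cite{akl}, with 2-out-of-6 and with the same two classes of maps, and we do
not need the $\eta$-rule for $\Sigma$-types adopted there for convenience.

Much of what surrounds this step is borrowed. The statement of
Lemma~\ref{lem:dold} is a form of a theorem of Dold \cite[\S6]{dold}, and has
counterparts in \cite{shulman}, \cite{joyal}, and \cite{vdb}. The mapping path
factorization comes from \cite{brown} and \cite{gambino-garner}. Deducing
2-out-of-6 from the homotopy category is an argument of Joyal; see
\cite[\S2]{kapulkin-szumilo}. The family in which we transport is of the kind
commonly used to derive uniqueness from an induction principle, as in
\cite[Thm.~5.8.2]{hott}. What we contribute is the proof of
Lemma~\ref{lem:dold}, which we have not found in the literature, and the
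resulting route to the theorem.

\subsection*{Outline}
Section~\ref{sec:background} fixes the setting and extends path induction from
types to contexts. Section~\ref{sec:fibcat} contains the statement and proof of
the theorem. In Section~\ref{sec:reflections}, we take stock of what was used
and compare the argument with earlier ones.

\section{Background}
\label{sec:background}

\subsection{Logical setting}

Throughout, $\C$ is a contextual category \cite{streicher} with $\Pi$-,
$\Sigma$-, and identity types. For $\Pi$ and $\Sigma$ we assume the usual
introduction, elimination, and $\beta$-rules. For identity types we assume
only introduction and elimination. Every categorical model of the theory
\FML\ of \cite{akl} is an example. Type-theoretic notation is shorthand for
the operations of $\C$, and the symbol $=$ always denotes strict (definitional)
equality.

\subsection{Notation and terminology}

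A \emph{telescope} $A$ over a context $\Gamma$ is a finite, possibly empty,
list of types, each depending on $\Gamma$ and on its predecessors. It has a
\emph{projection} $\Gamma.A \to \Gamma$, and an \emph{element} $a : A$ is a
section of this projection, that is, a list of terms. The objects of $\C$ are
the telescopes over the terminal object $\mathbf{1}$, and a map $A \to B$ is an
element $f(x) : B$ in the context $x : A$. For $f \colon A' \to A$ and a
telescope $B$ over $A$, the axioms of a contextual category provide a pullback
square
\begin{equation}\label{eq:subst}
\vcenter{\xymatrix{
A'.B(f) \ar[r] \ar[d] & A.B \ar[d] \\
A' \ar[r]^f & A.
}}
\end{equation}

For nonempty $A$, write $|A|$ for its iterated $\Sigma$-type, with $|A| = A$
when $A$ is a single type. Each $a : A$ gives a tuple $\tup{a} : |A|$, from
which the projections recover $a$. Iterated $\Sigma$-elimination says that a
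dependent function on $|A|$ may be defined by giving its values on the tuples
$\tup{a}$, and that it takes those values strictly.

The \emph{paths} between $a, a' : A$ are the elements of
\[ \Id[A]{a}{a'} := \synId_{|A|}(\tup{a},\tup{a'}), \]
and $\refl(a)$ denotes the reflexivity term at $\tup{a}$. If $A$ is empty, we
take $\Id[A]{a}{a'}$ to be the empty telescope. These definitions commute with
substitution.

\subsection{Path induction for telescopes}

When every context is identified with a type, as in \cite[\S3.2]{akl}, the next
lemma is just based path induction. We derive it in the standard way, from
transport and the contractibility of singletons.

\begin{lemma}[Path induction]\label{lem:ind}
In any context, let $a$ be an element of a telescope $A$, and let $D(y,q)$ be a
telescope depending on $y : A$ and $q : \Id{a}{y}$. If $D(a,\refl(a))$ has an
element, then so does $D(y,q)$, for variable $y$ and $q$.
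\end{lemma}

\begin{proof}
We may assume that $A$ and $D$ are nonempty. Let $S$ be the telescope
$(y : A,\ q : \Id{a}{y})$, and let $T := \sum_{w : |A|} \synId(\tup{a},w)$. By
$\Sigma$-elimination on $w$, with motive $\synId(\tup{a},w) \to |S|$, followed
by the projections from $|S|$, we obtain a map $\varphi$ from $T$ to $S$ with
$\varphi(\tup{y},q) = (y,q)$.

For $v, w : |A|$ and $q : \synId(v,w)$, identity elimination gives a path from
$(v,\refl(v))$ to $(w,q)$ in $\sum_{w'} \synId(v,w')$. In particular, there is
a path in $T$ from $(\tup{a},\refl(a))$ to $(\tup{y},q)$. Identity elimination
also turns any path from $t$ to $t'$ in $T$ into a function
$|D(\varphi t)| \to |D(\varphi t')|$. Together, these give a function
$|D(a,\refl(a))| \to |D(y,q)|$.
\end{proof}

From now on, $\refl$ and Lemma~\ref{lem:ind} are all that we use about paths.

\section{Fibration categories from path induction}
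\label{sec:fibcat}

Following \cite{akl}, we set arguments that take place inside the type theory
in \textsf{sans serif}.

\subsection{Basic constructions}
\label{sec:basic}

When $D$ does not depend on $q$, Lemma~\ref{lem:ind} becomes the principle of
\emph{transport}: from an element of $D(a)$ and a path from $a$ to $a'$, we
obtain an element of $D(a')$.
\begin{internal}
Transporting along such a path in the families
\[ D(y) := \Id{y}{a}, \qquad D(y) := \Id{a_0}{y}, \qquad
   D(y) := \Id{f(a)}{f(y)} \]
shows that the existence of a path is symmetric, transitive, and preserved by
any map $f$.
\end{internal}

Call $f, g \colon A \to B$ \emph{homotopic}, written $f \sim g$, if
$\Id{f(x)}{g(x)}$ has an element in the context $x : A$. By the above, this is
an equivalence relation preserved by postcomposition. By substitution, it is
also preserved by precomposition. So there is a quotient category
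$\hC := \C/{\sim}$. A \emph{homotopy equivalence} is a map of $\C$ that is
invertible in $\hC$.

A telescope $B$ over $A$ is \emph{contractible} if there are elements
\[ x : A \ \vdash\ c(x) : B(x), \qquad\quad
   x : A,\ b : B(x) \ \vdash\ h(x,b) : \Id[B(x)]{b}{c(x)}. \]
The \emph{homotopy fiber} of $f \colon A \to B$ is the following telescope over
$y : B$:
\[ \hfib(f,y) := \bigl(x : A,\ q : \Id{f(x)}{y}\bigr). \]

\subsection{Fibration category structure}

\begin{definition}\label{def:fibcat}
Consider a category with a class $\cW$ of \emph{weak equivalences} and a class
$\cF$ of \emph{fibrations}, and call the maps in $\cW \cap \cF$ \emph{acyclic
fibrations}. It is a \emph{fibration category} if:
\begin{enumerate}
\item whenever $gf$ and $hg$ lie in $\cW$, so do $f$, $g$, $h$, and $hgf$
  (2-out-of-6);
\item composites of fibrations are fibrations;
\item every isomorphism is an acyclic fibration;
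\item there is a terminal object $\mathbf{1}$;
\item every fibration has a pullback along every map, and both $\cF$ and
  $\cW \cap \cF$ are closed under these pullbacks;
\item every diagonal $A \to A \times A$ is a weak equivalence followed by a
  fibration;
\item every map $A \to \mathbf{1}$ is a fibration.
\end{enumerate}
\end{definition}

\begin{definition}
In $\C$, let $\cF$ consist of the maps isomorphic to a projection $A.B \to A$,
and let $\cW$ consist of the maps $f \colon A \to B$ such that $\hfib(f,-)$ is
contractible over $B$.
\end{definition}

These are the classes of \cite{akl}, where they are credited to Gambino--Garner
and to Voevodsky respectively. Indeed, the projections are the composites of
projections of single types. By the rules for $\Pi$ and $\Sigma$, a map $f$
between types lies in $\cW$ exactly when $\prod_{y} \isContr(|\hfib(f,y)|)$ is
inhabited, where $\isContr(X) := \sum_{c : X} \prod_{z : X} \Id{z}{c}$.

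\begin{theorem}[{\cite[Thm.~3.2.5]{akl}}]\label{thm:main}
The classes $\cW$ and $\cF$ make $\C$ a fibration category.
\end{theorem}

The proof rests on two lemmas, of which the first is the essential one.

\begin{lemma}\label{lem:dold}
A projection $\pi \colon A.B \to A$ is a homotopy equivalence if and only if
$B$ is contractible over $A$.
\end{lemma}

\begin{proof}
Suppose that $B$ is contractible, and put $s(x) := (x,c(x))$, so that
$\pi s = 1$.
\begin{internal}
Applying the map $(x,-)$ to $h(x,b)$ gives a path from $(x,b)$ to $(x,c(x))$.
\end{internal}
Hence $s\pi \sim 1$.

Conversely, let $x \mapsto (g_0(x),g_1(x))$ be a homotopy inverse of $\pi$.
\begin{internal}
There is a path from $g_0(x)$ to $x$, and transporting $g_1(x) : B(g_0(x))$
along it gives an element $c(x) : B(x)$.
\end{internal}
Again put $s(x) := (x,c(x))$. Since $\pi s = 1$ and $\pi$ is invertible in
$\hC$, we have $s\pi \sim 1$.
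\begin{internal}
So for $x : A$ and $b : B(x)$ there is a path in $A.B$ from $(x,c(x))$ to
$(x,b)$. Now define a family over $A.B$ by
\[ Q(x',b') := \Id[B(x')]{b'}{c(x')}. \]
We have $\refl(c(x)) : Q(x,c(x))$. Transporting it along our path gives an
element of $Q(x,b)$, which is the required $h(x,b)$.
\end{internal}
\end{proof}

For $f \colon A \to B$, let $\PP f := (y : B,\ x : A,\ q : \Id{f(x)}{y})$. Then
$f$ factors as
\[ \xymatrix{ A \ar[r]^-{\sigma_f} & \PP f \ar[r]^-{p_f} & B, } \]
where $\sigma_f(x) := (f(x),x,\refl(f(x)))$, and $p_f$ is the projection of the
telescope $\hfib(f,-)$.

\begin{lemma}\label{lem:sigma}
The map $\sigma_f$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Put $\rho(y,x,q) := x$, so that $\rho\sigma_f = 1$.
\begin{internal}
For fixed $x$, we need a path in $\PP f$ from $\sigma_f(x)$ to $(y,x,q)$. By
path induction we may take $(y,q)$ to be $(f(x),\refl(f(x)))$, and then
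reflexivity will do.
\end{internal}
Hence $\sigma_f\rho \sim 1$.
\end{proof}

\begin{proposition}\label{prop:W}
$\cW$ is the class of homotopy equivalences.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:sigma}, $f$ is invertible in $\hC$ if and only if $p_f$ is.
By Lemma~\ref{lem:dold}, this holds if and only if $\hfib(f,-)$ is
contractible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use Proposition~\ref{prop:W} throughout. Note also that any fibration with
codomain $A$ is isomorphic \emph{over $A$} to a projection, as one sees by
taking $f$ in \eqref{eq:subst} to be an isomorphism.

(1) If $gf$ and $hg$ are invertible in $\hC$, then $g$ has a right and a left
inverse there. So $g$ is invertible, and hence so are $f$, $h$, and $hgf$.

(2) Up to isomorphism, a composable pair of fibrations has the form
$A.B.B' \to A.B \to A$. Its composite is the projection of the concatenated
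telescope.

(3) An isomorphism is invertible in $\hC$, and is isomorphic to the projection
of an empty telescope.

(4), (7) The empty context is terminal, and every object is a telescope over
it.

(5) The square \eqref{eq:subst} shows that pullbacks of fibrations exist and
are fibrations. If $A.B \to A$ is acyclic, then $B$ is contractible by
Lemma~\ref{lem:dold}. Substituting $f$ into $c$ and $h$ shows that $B(f)$ is
contractible. So $A'.B(f) \to A'$ is acyclic, by the same lemma.

(6) The diagonal of $A$ is $\sigma_{1_A}$ followed by the projection from
$\PP(1_A)$ to $(y : A,\ x : A) = A \times A$. The first map is a weak
equivalence by Lemma~\ref{lem:sigma}.
\end{proof}

\begin{remark}
Lemma~\ref{lem:dold} also gives every acyclic fibration a section, so every
object of $\C$ is cofibrant. This recovers \cite[Lem.~3.2.14]{akl}.
\end{remark}

\section{Reflections on the proof}
\label{sec:reflections}

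\subsection{Other choices of paths}

Section~\ref{sec:fibcat} applies to any assignment of path telescopes and
reflexivity elements that commutes with substitution and satisfies
Lemma~\ref{lem:ind}. All such assignments give the same class $\cW$. Indeed,
transporting reflexivity turns a path of one kind into a path of any other
kind. So the category $\hC$ is the same for all of them, and
Proposition~\ref{prop:W} applies.

In particular, one may use the \emph{identity contexts} of
\cite{gambino-garner} and \cite[Prop.~3.3.1]{garner}. These are built from the
usual identity types, and satisfy the introduction and elimination rules for
identity with telescopes in place of types, and with parameters. Those rules
give transport and a path from $(a,\refl(a))$ to $(y,q)$, and hence
Lemma~\ref{lem:ind}. Thus the theorem does not depend on how the definition of
$\cW$ is extended from types to contexts.

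\subsection{Comparison with earlier proofs}

At no point did we need to know the value of a transport, or any equation
involving the concatenation or inversion of paths. We also did not need to
describe the paths in a $\Sigma$-type. This is why the computation rule for
identity types never appears.

The proof in \cite{akl} imports the theorem that maps with homotopy inverses
have contractible fibers. It also constructs an equivalence between the strict
and homotopy fibers of a projection, and uses the invariance of contractibility
under equivalence. The textbook proof of the imported theorem first modifies
one homotopy to satisfy a triangle identity \cite[Thms.~4.2.3, 4.2.6]{hott}.
The shortest proof of it that we know of, in Escard\'o's notes \cite{escardo},
instead exhibits each fiber as a retract of a singleton. That still requires
the cancellation of transports along inverse paths, and the construction of
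paths in $\Sigma$-types from their components. Lemmas~\ref{lem:dold}
and~\ref{lem:sigma} replace all of this material.

The proofs of Shulman and Joyal are set in axiomatic frameworks more general
than contextual categories. They start from a factorization of every map as a
map with the left lifting property against fibrations, followed by a fibration.
For models of type theory, that factorization is itself a theorem
\cite{gambino-garner}, and the lifting property incorporates the computation
rule. Van den Berg works with the lifting property up to homotopy that
corresponds to a propositional computation rule. We need neither.

Finally, consider Dold's theorem itself. Given a section $s$ of
$\pi \colon E \to A$ and a homotopy $H$ from $s\pi$ to $1$, the classical
argument concatenates $H$ with the reverse of $s\pi H$. It then contracts the
image of the result in $A$, and lifts this contraction to get a fiberwise
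homotopy. In the same language, our argument reads as follows. Let $Q \to E$ be
the pullback of the fiberwise path object $P_A E \to E \times_A E$ along
$(1,s\pi)$. Constant paths lift $s\pi$ to $Q$. By homotopy lifting along $H$,
the identity of $E$ lifts to $Q$ too, and such a lift is a fiberwise homotopy.

\subsection{A case study: quasi-inverses}

For a direct comparison with the library theorem used in \cite{akl}, we give
the argument once more in that special form. Let $f \colon A \to B$ and
$g \colon B \to A$ be maps, with paths $\eta_x : \Id{gf(x)}{x}$ and
$\epsilon_y : \Id{fg(y)}{y}$.

\begin{internal}
Put $c(y) := (g(y),\epsilon_y) : \hfib(f,y)$, and define
\[ Q(y,x,q) := \Id[\hfib(f,y)]{(x,q)}{c(y)}, \qquad
   R(x) := Q(f(x),x,\refl(f(x))). \]
Transporting in both directions along the path of Lemma~\ref{lem:sigma} shows
that $Q(y,x,q)$ and $R(x)$ imply each other. Now $Q(y,g(y),\epsilon_y)$ holds
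by reflexivity, so $R(g(y))$ holds for every $y$. In particular $R(gf(x))$
holds, and transport along $\eta_x$ gives $R(x)$. Hence $Q(y,x,q)$ always
holds, which says that each fiber contracts to $c(y)$.
\end{internal}

No relation between $\eta$ and $\epsilon$ is assumed, and neither is modified.

\end{document}
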